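\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
   \newtheorem{theorem}{Theorem}[section]
   \newtheorem{proposition}[theorem]{Proposition}
   \newtheorem{corollary}[theorem]{Corollary}
   \newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
   \newtheorem{definition}[theorem]{Definition}
   \newtheorem{remark}[theorem]{Remark}
   \newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\lef}{\mathsf{L}}
\newcommand{\rig}{\mathsf{R}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\peak}{peak}
\DeclareMathOperator{\two}{two}

\begin{document}

\title[Zeros of Stack-Sorting Descent Polynomials]
{Foata-Strehl Orbits and the Zeros of Stack-Sorting Descent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

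\begin{abstract}
The preimages of a permutation under the stack-sorting map form a union of orbits of the modified Foata-Strehl action. This is a theorem of Br\"and\'en, and it implies that their descent polynomial is symmetric and unimodal. Defant conjectured that the polynomial has only real zeros. By counting the orbits we disprove the conjecture. We give an explicit counterexample of length $242$, and we prove that the zeros of these polynomials are dense in the complex plane, even if only $132$-avoiding permutations are used.

We also show that the preimages of a permutation are the bases of a matroid, on which the action is by automorphisms. It follows that the descent polynomial always satisfies Newton's inequalities. This strengthens unimodality to ultra-log-concavity.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
West's {\em stack-sorting map} $S$ \cite{West} acts on words with distinct positive integers as letters. It fixes the empty word, and
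$$
S(LmR)=S(L)S(R)m
$$
if $m$ is the largest letter of $LmR$. The {\em fiber} of a permutation $\pi\in\sym_n$ is the set $S^{-1}(\pi)\subseteq \sym_n$, and $\pi$ is {\em sorted} if its fiber is not empty. This paper is about the polynomials
$$
W(\pi;t)=\sum_{\sigma\in S^{-1}(\pi)}t^{\des(\sigma)},
$$
where $\des(\sigma)$ is the number of {\em descent tops} of $\sigma$, i.e., of letters that are immediately followed by a smaller letter.

Sorted permutations were characterized by Bousquet-M\'elou \cite{Bousquet}. B\'ona \cite{Bona} proved that the descent polynomial of the $r$-stack sortable permutations is symmetric and unimodal. Br\"and\'en \cite{Branden-Actions} traced this to a modification of a group action of Foata and Strehl \cite{Foata-Strehl}, see also \cite{SWG}. He showed that the action preserves each fiber, so that
\begin{equation}\label{gamma}
W(\pi;t)=\sum_{k}\gamma_k(\pi)\,t^k(1+t)^{n-1-2k},
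\end{equation}
where $\gamma_k(\pi)$ is the number of orbits in $S^{-1}(\pi)$ whose members have $k$ peaks. Later Defant \cite{Defant-Post} expressed $W(\pi;t)$ as a sum of products of Narayana polynomials. Every such product has only real zeros, and he proposed that the same is true of the sum.

\begin{conjecture}[Defant, see \cite{Defant-Fert}]\label{defant}
If $\pi$ is a sorted permutation, then all zeros of $W(\pi;t)$ are real.
\end{conjecture}

For the identity permutation $W(\pi;t)$ is a Narayana polynomial, so the conjecture holds in that case. Real-rootedness is also known for some unions of fibers, such as the $2$-stack sortable permutations \cite{Branden-Trans} and the preimage of $\{123\cdots n,\,213\cdots n\}$ \cite{Nguyen-Sack}. In \cite{Defant-Fert} the conjecture is reformulated in terms of lattice points in nestohedra, and extensions of it are proposed. As far as we know, the nonnegativity of the coefficients in \eqref{gamma} is the strongest earlier result in its direction that applies to all $\pi$.

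We show that Conjecture~\ref{defant} is false, while the inequalities of Newton that it predicts are true. Both results rest on a description of the orbits in a fiber by linear inequalities, which is given in Section~\ref{fiber}. In Section~\ref{matroid} we deduce that every non-empty fiber is the set of bases of a matroid, and hence that the coefficients of $W(\pi;t)$ are ultra-log-concave (Theorem~\ref{ulc}).

In Section~\ref{counting} we determine how the orbit counts behave under two operations on permutations. This is used in Section~\ref{counter} to construct a counterexample to Conjecture~\ref{defant} that can be checked by hand (Theorem~\ref{example}). In Section~\ref{density} we prove that the conjecture cannot be repaired by enlarging the real line to some other region: no non-empty open subset of $\CC$ is free of zeros for all sorted $\pi$ (Theorem~\ref{dense}).

Section~\ref{open} lists some questions that remain.

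\section{The Action on a Fiber}\label{fiber}
The {\em decreasing binary tree} of a word $LmR$ with largest letter $m$ has root $m$, and its left and right subtrees are the trees of $L$ and $R$. In this way $\sym_n$ is in bijection with the binary trees on $[n]$ in which every child is smaller than its parent. We use two standard facts, both of which follow by induction from the definitions.
\begin{itemize}
\item The word $S(\sigma)$ is the {\em postorder} reading of the tree of $\sigma$: first the left subtree, then the right subtree, then the root.
\item A letter is a descent top of $\sigma$ if and only if it has a right child.
\end{itemize}

For $x\in[n]$ let $\varphi'_x:\sym_n\rightarrow\sym_n$ be the following map. If $x$ has exactly one child, move that child, together with its subtree, to the other side of $x$. Otherwise do nothing. These maps are commuting involutions. The action of $\ZZ_2^n$ that they generate is the modified Foata-Strehl action, or MFS-action, of \cite{Branden-Actions}. It does not change the postorder reading, so it restricts to each fiber. The letters with two children are the peaks of the permutation.

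Fix $\pi=a_1a_2\cdots a_n\in\sym_n$. For $i\in[n]$ let $I_i$ be the longest interval of positions that ends at $i$ and satisfies $a_j\leq a_i$ for all $j\in I_i$. If there is a letter immediately before this interval, then it is larger than every letter in it. Hence
\begin{equation}\label{nest}
j\in I_i \quad\Longrightarrow\quad I_j\subseteq I_i.
\end{equation}
If $j<i$ and $j\notin I_i$, then $I_j$ lies entirely to the left of $I_i$. Thus any two of the intervals are nested or disjoint.

\begin{definition}
A sequence $d\in\{0,1,2\}^n$ is {\em feasible} for $\pi$ if
\begin{equation}\label{ineq}
\sum_{j\in I_i}d_j\leq |I_i|-1 \qquad\mbox{for all } i\in[n].
\end{equation}
It is {\em admissible} if in addition $d_1+\cdots+d_n=n-1$. We write $\two(d)$ for the number of entries of $d$ that are equal to $2$.
\end{definition}

Let $E=[n]\times\{\lef,\rig\}$. The {\em degree sequence} of a set $B\subseteq E$ is given by $d_i=|B\cap\{(i,\lef),(i,\rig)\}|$. For $\sigma\in S^{-1}(\pi)$ define $B(\sigma)\subseteq E$ by letting $(i,\lef)\in B(\sigma)$ if $a_i$ has a left child in the tree of $\sigma$, and $(i,\rig)\in B(\sigma)$ if $a_i$ has a right child. This is a form of the classical \L ukasiewicz code of a tree.

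\begin{theorem}\label{code}
The map $\sigma\mapsto B(\sigma)$ is a bijection from $S^{-1}(\pi)$ to the set of subsets of $E$ with admissible degree sequence.
\end{theorem}
\begin{proof}
Let $\sigma\in S^{-1}(\pi)$ and let $d$ be the degree sequence of $B(\sigma)$. The tree of $\sigma$ has $n-1$ edges, so $\sum_j d_j=n-1$. The subtree rooted at $a_j$ occupies an interval of positions of $\pi$ ending at $j$, and its letters are at most $a_j$. Its positions therefore lie in $I_j$. By \eqref{nest}, if $j\in I_i$ then the children of $a_j$ have their positions in $I_i\setminus\{i\}$. No letter has two parents, so \eqref{ineq} holds.

Conversely, let $B\subseteq E$ have an admissible degree sequence $d$. We build a list of trees in $n$ steps, starting from the empty list. In step $i$ we remove the last $d_i$ trees from the list, make them the subtrees of a new root $a_i$, and append the resulting tree. If $d_i=2$ the earlier of the two trees goes to the left, and if $d_i=1$ the side is the one prescribed by $B$.

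We claim that step $i$ can be carried out and that it produces a decreasing tree with positions in $I_i$. Suppose this is true of the earlier steps, and write $I_i=\{p+1,\ldots,i\}$. For $p<j<i$ the tree made in step $j$ has its positions in $I_j\subseteq I_i$. Hence none of these steps removed a tree that was on the list after step $p$. Just before step $i$ the list therefore ends with
$$
(i-1-p)-\sum_{p<j<i}d_j
$$
trees whose positions lie in $I_i\setminus\{i\}$. This number is at least $d_i$ by \eqref{ineq}, and all letters of these trees are smaller than $a_i$. The claim follows.

After step $i$ the postorder readings of the trees on the list concatenate to $a_1\cdots a_i$. After step $n$ there is $n-\sum_jd_j=1$ tree left. It is the tree of a permutation $\sigma\in S^{-1}(\pi)$ with $B(\sigma)=B$, so the map is onto.

Finally, apply the procedure to $B(\sigma)$ for a given $\sigma\in S^{-1}(\pi)$. By induction on $i$, the list after step $i$ consists of the components of the restriction of the tree of $\sigma$ to $\{a_1,\ldots,a_i\}$. Thus $B(\sigma)$ determines $\sigma$.
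\end{proof}

Define the {\em orbit polynomial} of $\pi$ by
$$
\Gamma(\pi;x)=\sum_{d \text{ admissible}}x^{\two(d)}.
$$

\begin{corollary}\label{orbits}
Taking degree sequences gives a bijection between the orbits of the MFS-action on $S^{-1}(\pi)$ and the admissible sequences for $\pi$. Moreover,
\begin{equation}\label{WG}
W(\pi;t)=(1+t)^{n-1}\,\Gamma\left(\pi;\frac{t}{(1+t)^2}\right).
\end{equation}
\end{corollary}
\begin{proof}
The set $B(\varphi'_{a_i}(\sigma))$ is the image of $B(\sigma)$ under the transposition of $(i,\lef)$ and $(i,\rig)$. Hence two members of the fiber are in the same orbit exactly when they have the same degree sequence. Let $d$ be admissible with $\two(d)=k$. Then $n-1-2k$ of its entries are equal to $1$. Since $\des(\sigma)$ is the number of pairs $(i,\rig)$ in $B(\sigma)$, the orbit corresponding to $d$ contributes $t^k(1+t)^{n-1-2k}$ to $W(\pi;t)$.
\end{proof}

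Equation \eqref{WG} is Br\"and\'en's expansion \eqref{gamma}, with the orbits now listed explicitly. For example, let $\pi=2134$. The intervals are $\{1\}$, $\{2\}$, $[3]$ and $[4]$, and the admissible sequences are $(0,0,2,1)$ and $(0,0,1,2)$. The corresponding orbits are $\{2314,4231\}$ and $\{2413,2431\}$. Thus $\Gamma(\pi;x)=2x$ and $W(\pi;t)=2t(1+t)$.

\section{A Matroid on the Fiber and Log-Concavity}\label{matroid}
A family $\mathcal{A}$ of subsets of a finite set is {\em laminar} if any two of its members are nested or disjoint. Given a nonnegative integer $c(A)$ for each $A\in\mathcal{A}$, the sets $J$ with $|J\cap A|\leq c(A)$ for all $A\in\mathcal{A}$ are the independent sets of a matroid. Such matroids are called {\em laminar}, see \cite{Fife-Oxley}.

\begin{proposition}\label{bases}
Let $\pi\in\sym_n$ be sorted. The sets $B(\sigma)$, $\sigma\in S^{-1}(\pi)$, are the bases of a laminar matroid of rank $n-1$ on $E$. The MFS-action is induced by automorphisms of this matroid.
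\end{proposition}
\begin{proof}
The sets $I_i\times\{\lef,\rig\}$ form a laminar family. Give them the capacities $|I_i|-1$. A subset of $E$ is then independent if and only if its degree sequence is feasible. A sorted permutation ends in $n$, so $I_n=[n]$ and no independent set has more than $n-1$ elements. By Theorem~\ref{code} the independent sets with $n-1$ elements are the sets $B(\sigma)$, and there is at least one of them. The transposition of $(i,\lef)$ and $(i,\rig)$ preserves degree sequences, so it is an automorphism.
\end{proof}

\begin{remark}
A related structure was found by Defant \cite{Defant-Fert}. He showed that the compositions which index the terms of his formula for $W(\pi;t)$ form a discrete polymatroid. In Proposition~\ref{bases} the bases are the preimages themselves, and the number of descents is the size of the intersection of a basis with a fixed set. This is what the next argument needs.
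\end{remark}

A nonnegative sequence $f_0,\ldots,f_m$ is {\em ultra-log-concave} if it has no internal zeros and satisfies Newton's inequalities
$$
\frac{f_k^2}{\binom mk^2}\geq\frac{f_{k-1}}{\binom m{k-1}}\cdot\frac{f_{k+1}}{\binom m{k+1}},\qquad 0<k<m.
$$
The following inequality was proved by Stanley \cite{Stanley} for regular matroids. For arbitrary matroids it follows from the work of Br\"and\'en and Huh \cite{Branden-Huh}, see also \cite{AOV}. Indeed, the basis generating polynomial of a matroid is Lorentzian, this property is preserved when variables are identified, and a bivariate form is Lorentzian exactly when its coefficients are ultra-log-concave.

\begin{theorem}[\cite{Stanley,Branden-Huh}]\label{stanley}
Consider a matroid of rank $m$ and a subset $R$ of its ground set. Let $f_k$ be the number of bases that have exactly $k$ elements in $R$. Then $f_0,\ldots,f_m$ is ultra-log-concave.
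\end{theorem}

\begin{theorem}\label{ulc}
Let $\pi\in\sym_n$ be sorted and let $X\subseteq[n]$. Let $f_k$ be the number of permutations in $S^{-1}(\pi)$ that have exactly $k$ descent tops in $X$. Then $f_0,\ldots,f_{n-1}$ is ultra-log-concave. In particular, the coefficients of $W(\pi;t)$ form an ultra-log-concave sequence.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{stanley} to the matroid of Proposition~\ref{bases} and the set $R=\{(i,\rig):a_i\in X\}$. The last statement is the case $X=[n]$.
\end{proof}

\section{Counting the Orbits}\label{counting}
In this section all permutations are non-empty and end in their largest letter. For $\pi=a_1\cdots a_n\in\sym_n$ and $\tau=b_1\cdots b_m\in\sym_m$ let
\begin{align*}
\pi^{+j}&=a_1\cdots a_n\,(n+1)\cdots(n+j),\qquad j\geq0,\\
\pi\wedge\tau&=(a_1+m)\cdots(a_n+m)\,b_1\cdots b_m\,(n+m+1).
\end{align*}
For example, $(1\wedge 1)^{+1}=2134$. We collect the orbit polynomials of all the $\pi^{+j}$ in the formal power series
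$$
G_\pi(z)=\sum_{j\geq0}\Gamma(\pi^{+j};x)\,z^j.
$$
Directly from the definition,
\begin{equation}\label{shift}
[z^i]\,G_{\pi^{+j}}=[z^{i+j}]\,G_\pi.
\end{equation}
Let $N=N(z)$ be the power series determined by
\begin{equation}\label{motz}
N=1+zN+xz^2N^2.
\end{equation}
The next proposition can also be extracted from Defant's formulas \cite{Defant-Post,Defant-Fert}. We derive it from the description of the orbits.

\begin{proposition}\label{rules}
We have $G_1=N$ and $G_{\pi\wedge\tau}=x\,G_\pi G_\tau$.
\end{proposition}
\begin{proof}
Define the {\em slack} of a feasible sequence $d$ for $\pi\in\sym_n$ to be $e(d)=n-1-\sum_id_i$. It is nonnegative because $I_n=[n]$, and it is zero exactly when $d$ is admissible. Let
$$
F_\pi(u)=\sum_{d\text{ feasible}}x^{\two(d)}u^{e(d)}.
$$

The intervals of $\pi^{+j}$ are those of $\pi$ together with $[n+1],\ldots,[n+j]$. Appending an entry $0$, $1$ or $2$ to a sequence changes the slack by $1$, $0$ or $-1$, and the new inequality says that the slack remains nonnegative. An admissible sequence for $\pi^{+j}$ is therefore a feasible sequence $d$ for $\pi$, followed by a walk on the nonnegative integers from $e(d)$ to $0$ with $j$ steps in $\{1,0,-1\}$.

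Give every step the weight $z$, and every step $-1$ the additional weight $x$. Splitting a walk at its first return to $0$ shows that the walks from $0$ to $0$ have generating function $N$. Splitting at the first visits to $e-1,\ldots,1,0$ shows that the walks from $e$ to $0$ have generating function $(xzN)^eN$. Hence
\begin{equation}\label{GF}
G_\pi=N\cdot F_\pi(xzN).
\end{equation}
Since $F_1=1$ we get $G_1=N$.

The intervals of $\pi\wedge\tau$ are those of $\pi$, those of $\tau$ translated by $n$, and $[n+m+1]$. Concatenate feasible sequences for $\pi$ and $\tau$ with slacks $e$ and $e'$, and append $\delta\in\{0,1,2\}$. The result has slack $e+e'+2-\delta\geq0$, so it is feasible. Every feasible sequence for $\pi\wedge\tau$ arises once in this way, and thus
$$
F_{\pi\wedge\tau}(u)=(u^2+u+x)F_\pi(u)F_\tau(u).
$$
By \eqref{motz} the first factor equals $xN$ when $u=xzN$. The proposition now follows from \eqref{GF}.
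\end{proof}

Let $\pi^{\wedge1}=\pi$ and $\pi^{\wedge(r+1)}=\pi^{\wedge r}\wedge\pi$. If $\pi\in\sym_n$, then $\pi^{\wedge r}$ has length $r(n+1)-1$ and
\begin{equation}\label{power}
G_{\pi^{\wedge r}}=x^{r-1}G_\pi^{\,r}.
\end{equation}
All our examples are built from the permutations $1$ and $12=1^{+1}$. By \eqref{motz} and \eqref{shift},
\begin{equation}\label{first}
\begin{split}
G_1&=1+z+(1+x)z^2+(1+3x)z^3+(1+6x+2x^2)z^4+\cdots,\\
G_{12}&=1+(1+x)z+(1+3x)z^2+(1+6x+2x^2)z^3+\cdots.
\end{split}
\end{equation}

\begin{remark}\label{avoid}
Every permutation obtained from $1$ by the two operations is sorted and avoids the pattern $132$. It is sorted because all coefficients of $G_1$ are nonzero polynomials in $x$ with nonnegative coefficients, and this is preserved by \eqref{shift} and Proposition~\ref{rules}. For the second property, note that a letter which is larger than all letters before it cannot end an occurrence of $132$. Also, an occurrence cannot begin in the first block of $\pi\wedge\tau$ and end in the second, since its first letter is its smallest.
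\end{remark}

\section{A Counterexample to Defant's Conjecture}\label{counter}

\begin{theorem}\label{example}
Let
$$
\pi=\Big(\big((12)^{\wedge40}\big)^{+1}\wedge 1^{\wedge60}\Big)^{+2}\in\sym_{242}.
$$
Then
\begin{equation}\label{cubic}
\Gamma(\pi;x)=40\,x^{99}\big(3347+5313x+2090x^2+247x^3\big),
\end{equation}
and $W(\pi;t)$ has four non-real zeros. Hence Conjecture~\ref{defant} is false.
\end{theorem}
\begin{proof}
Both $(12)^{\wedge40}$ and $1^{\wedge60}$ have length $119$, so $\pi$ has length $120+119+1+2=242$. Write $G_{12}^{\,40}=\sum_iA_iz^i$ and $G_1^{\,60}=\sum_jC_jz^j$. By \eqref{shift}, \eqref{power} and Proposition~\ref{rules},
$$
\Gamma(\pi;x)=x^{39+59+1}\,(A_3+A_2C_1+A_1C_2).
$$
From \eqref{first} we get
\begin{align*}
A_1&=40(1+x),\\
A_2&=40(1+3x)+\tbinom{40}{2}(1+x)^2=20(41+84x+39x^2),\\
A_3&=40(1+6x+2x^2)+40\cdot39\,(1+x)(1+3x)+\tbinom{40}{3}(1+x)^3,\\
C_1&=60,\\
C_2&=60(1+x)+\tbinom{60}{2}=1830+60x.
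\end{align*}
Therefore
\begin{align*}
A_3/40&=287+903x+860x^2+247x^3,\\
A_2C_1/40&=1230+2520x+1170x^2,\\
A_1C_2/40&=1830+1890x+60x^2,
\end{align*}
and adding these gives \eqref{cubic}.

Let $Q$ be the cubic factor in \eqref{cubic}, with zeros $x_1,x_2,x_3$. If these were all real, then
$$
\frac{Q'(x)^2-Q(x)Q''(x)}{Q(x)^2}=\sum_{i=1}^3\frac1{(x-x_i)^2}
$$
would be positive at every real $x$ with $Q(x)\neq0$. However,
$$
Q(-4)=-273,\qquad Q'(-4)=449,\qquad Q''(-4)=-1748,
$$
and $449^2=201601<477204=273\cdot1748$. Thus $Q$ has a pair of non-real zeros. If $\xi$ is one of them, then $t=\xi(1+t)^2$ has two distinct solutions. Neither is real, and by \eqref{WG} both are zeros of $W(\pi;t)$.
\end{proof}

The non-real zeros of $Q$ are approximately $-3.76\pm0.55i$. Written out, the descent polynomial is
\begin{multline*}
W(\pi;t)=40\,t^{99}(1+t)^{37}\big(3347+25395t+73547t^2+103245t^3\\
+73547t^4+25395t^5+3347t^6\big).
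\end{multline*}

\begin{corollary}
Conjecture~\ref{defant} fails in $\sym_n$ for every $n\geq244$. For every $r\geq1$ there is a sorted permutation $\tau$ of length $243r-1$ such that $W(\tau;t)$ has $4r$ non-real zeros, counted with multiplicity.
\end{corollary}
\begin{proof}
Setting $z=0$ in Proposition~\ref{rules} and using \eqref{WG} gives $W(\pi\wedge\tau;t)=t\,W(\pi;t)W(\tau;t)$. With $\pi$ as in Theorem~\ref{example}, take $\pi\wedge(12\cdots j)$, $j\geq1$, for the first statement and $\pi^{\wedge r}$ for the second.
\end{proof}

\section{The Zeros Are Dense}\label{density}
The next theorem is an analog of Sokal's theorem on chromatic polynomials \cite{Sokal}. As in Br\"and\'en's counterexamples to the Neggers-Stanley conjecture \cite{Branden-CE}, we locate zeros by passing to a scaling limit. We use Hurwitz's theorem in the following form. Suppose that polynomials $f_\nu$ converge, uniformly on compact sets, to a nonzero polynomial that has a zero in an open set $U\subseteq\CC$. Then $f_\nu$ has a zero in $U$ for all large $\nu$.

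\begin{theorem}\label{dense}
Let $\pi$ range over all sorted $132$-avoiding permutations. Then the zeros of the polynomials $\Gamma(\pi;x)$ are dense in $\CC$, and so are the zeros of the polynomials $W(\pi;t)$.
\end{theorem}
\begin{proof}
Let $U\subseteq\CC$ be open and non-empty. The positive rational multiples of the roots of unity other than $1$ are dense in $\CC$. Hence there are positive integers $p,q,m$ and a point $x_0\in U$ such that $p(1+x_0)/q$ is a zero of $1+w+\cdots+w^m$.

For an integer $b\geq0$ let
$$
P_b(w)=\sum_{i=0}^m\frac{b!\,(b+m)!}{(b+i)!\,(b+m-i)!}\,w^i.
$$
Each coefficient tends to $1$ as $b\rightarrow\infty$. By Hurwitz's theorem we may fix $b$ so that $P_b\big(p(1+x)/q\big)$, as a polynomial in $x$, has a zero in $U$.

For $\nu\geq1$ define
$$
\pi_\nu=\Big(\big((12)^{\wedge p\nu}\big)^{+b}\wedge\big(1^{\wedge q\nu}\big)^{+b}\Big)^{+m}.
$$
It is sorted and $132$-avoiding by Remark~\ref{avoid}. By \eqref{shift}, \eqref{power} and Proposition~\ref{rules} we have $\Gamma(\pi_\nu;x)=x^{(p+q)\nu-1}H_\nu(x)$, where
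$$
H_\nu(x)=\sum_{i=0}^m\Big([z^{b+i}]\,G_{12}^{\,p\nu}\Big)\Big([z^{b+m-i}]\,G_1^{\,q\nu}\Big).
$$
If $G=1+g_1z+g_2z^2+\cdots$, then
$$
[z^k]\,G^r=\sum_{j=0}^k\binom rj[z^k](G-1)^j
$$
is a polynomial in $r$ of degree at most $k$, in which $r^k$ has the coefficient $g_1^k/k!$. By \eqref{first}, $g_1=1+x$ for $G_{12}$ and $g_1=1$ for $G_1$. It follows that $\nu^{-2b-m}H_\nu(x)$ is a polynomial in $x$ and $1/\nu$. As $\nu\rightarrow\infty$ it converges, uniformly on compact sets, to
$$
\sum_{i=0}^m\frac{\big(p(1+x)\big)^{b+i}\,q^{b+m-i}}{(b+i)!\,(b+m-i)!}
=\frac{p^bq^{b+m}(1+x)^b}{b!\,(b+m)!}\;P_b\!\left(\frac{p(1+x)}{q}\right).
$$
This polynomial is nonzero and has a zero in $U$. By Hurwitz's theorem, $\Gamma(\pi_\nu;x)$ has a zero in $U$ for all large $\nu$. This proves the first statement.

Now let $V\subseteq\CC\setminus\{-1\}$ be open and non-empty. The map $t\mapsto t/(1+t)^2$ is holomorphic and non-constant on $\CC\setminus\{-1\}$, so it takes $V$ onto an open set $U$. If $\Gamma(\pi;x)$ has a zero in $U$, then $W(\pi;t)$ has a zero in $V$ by \eqref{WG}.
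\end{proof}

An orbit whose members have $k$ peaks has $2^{n-1-2k}$ elements. Hence
$$
\sum_{\sigma\in S^{-1}(\pi)}t^{\peak(\sigma)}=2^{n-1}\,\Gamma(\pi;t/4),
$$
where $\peak(\sigma)$ is the number of peaks of $\sigma$, and Theorem~\ref{dense} has the following consequence.

\begin{corollary}
The zeros of the peak polynomials of the non-empty fibers of $S$ are dense in $\CC$.
\end{corollary}

\section{Further Directions and Open Problems}\label{open}
The permutation in Theorem~\ref{example} was chosen to make the computation short, and we do not claim that it is the smallest counterexample.

\begin{question}
What is the least $n$ for which Conjecture~\ref{defant} fails in $\sym_n$?
\end{question}

Theorem~\ref{ulc} counts bases of a matroid, whereas $\Gamma(\pi;x)$ counts orbits of bases. Theorem~\ref{stanley} does not apply to the orbits, and our counterexample leaves open the following consequence of Defant's conjecture.

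\begin{question}
Are the coefficients of $\Gamma(\pi;x)$ log-concave for every sorted permutation $\pi$?
\end{question}

B\'ona \cite{Bona} asked whether the descent polynomial of the $r$-stack sortable permutations in $\sym_n$ has only real zeros. For $r\geq1$ this polynomial is the sum of $W(\pi;t)$ over all $(r-1)$-stack sortable $\pi\in\sym_n$. Our results do not decide his question. They do show that a proof for all $r$ cannot rest on real-rootedness of the individual summands.

\begin{thebibliography}{99}

\bibitem{AOV} N.~Anari, S.~Oveis Gharan and C.~Vinzant, Log-concave polynomials, I: Entropy and a deterministic approximation algorithm for counting bases of matroids, {\em Duke Math. J.} {\bf 170} (2021), 3459--3504.

\bibitem{Bona} M.~B\'ona, Symmetry and unimodality in $t$-stack sortable permutations, {\em J. Combin. Theory Ser. A} {\bf 98} (2002), 201--209.

\bibitem{Bousquet} M.~Bousquet-M\'elou, Sorted and/or sortable permutations, {\em Discrete Math.} {\bf 225} (2000), 25--50.

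\bibitem{Branden-CE} P.~Br\"and\'en, Counterexamples to the Neggers-Stanley conjecture, {\em Electron. Res. Announc. Amer. Math. Soc.} {\bf 10} (2004), 155--158.

\bibitem{Branden-Trans} P.~Br\"and\'en, On linear transformations preserving the P\'olya frequency property, {\em Trans. Amer. Math. Soc.} {\bf 358} (2006), 3697--3716.

\bibitem{Branden-Actions} P.~Br\"and\'en, Actions on permutations and unimodality of descent polynomials, {\em European J. Combin.} {\bf 29} (2008), 514--531.

\bibitem{Branden-Huh} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials, {\em Ann. of Math. (2)} {\bf 192} (2020), 821--891.

\bibitem{Defant-Post} C.~Defant, Postorder preimages, {\em Discrete Math. Theor. Comput. Sci.} {\bf 19} (2017), no.~1.

\bibitem{Defant-Fert} C.~Defant, Fertilitopes, {\em Discrete Comput. Geom.} {\bf 70} (2023), 713--752.

\bibitem{Fife-Oxley} T.~Fife and J.~Oxley, Laminar matroids, {\em European J. Combin.} {\bf 62} (2017), 206--216.

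\bibitem{Foata-Strehl} D.~Foata and V.~Strehl, Rearrangements of the symmetric group and enumerative properties of the tangent and secant numbers, {\em Math. Z.} {\bf 137} (1974), 257--264.

\bibitem{Nguyen-Sack} S.~Nguyen and A.~Sack, Poset associahedra and stack-sorting, arXiv:2310.02512.

\bibitem{SWG} L.~W.~Shapiro, W.-J.~Woan and S.~Getu, Runs, slides and moments, {\em SIAM J. Algebraic Discrete Methods} {\bf 4} (1983), 459--466.

\bibitem{Sokal} A.~D.~Sokal, Chromatic roots are dense in the whole complex plane, {\em Combin. Probab. Comput.} {\bf 13} (2004), 221--261.

\bibitem{Stanley} R.~P.~Stanley, Two combinatorial applications of the Aleksandrov-Fenchel inequalities, {\em J. Combin. Theory Ser. A} {\bf 31} (1981), 56--65.

\bibitem{West} J.~West, {\em Permutations with forbidden subsequences and stack-sortable permutations}, Ph.D. thesis, Massachusetts Institute of Technology, 1990.

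\end{thebibliography}

\end{document}
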